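\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\es}{\emptyset}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\MMP}{\operatorname{MMP}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\up}{\mathsf U}
\newcommand{\dn}{\mathsf D}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
{\large\bf Wilf Equivalence and Equidistribution for Length-Three Patterns\\ and All Quadrant Marked Mesh Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The six classical patterns of length three are all Wilf-equivalent, but a second restriction can separate them. Cao, Kitaev and Wu recently classified, up to Wilf equivalence, the pairs formed by a pattern $\tau$ of length three and a flat partially ordered pattern. Avoiding a flat pattern is the same as avoiding a quadrant marked mesh pattern $\MMP(a,b,0,0)$.

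We classify all pairs $(\tau,\MMP(a,b,c,d))$ with $a,b,c,d\in\N\cup\{\es\}$, both up to Wilf equivalence and up to equidistribution of the number of matches. For $\ell\ge3$, the pairs with integer parameters of sum $\ell-1$ form exactly $\lfloor(\ell+1)(\ell+3)(2\ell+1)/24\rfloor-\lfloor\ell/2\rfloor+1$ Wilf classes, and the number of equidistribution classes is larger by $\lfloor\ell^2/4\rfloor$. We separate the classes by the poles of their generating functions. In the flat case this replaces the Diophantine equation, the results on primes and the computer search of the earlier proof. We also prove bijectively a generalization of an identity conjectured by Qiu and Remmel and established by Cao, Kitaev and Wu.

\section{Introduction}

Write $\Av_n(\tau)$ for the set of permutations of $\{1,\dots,n\}$ that avoid the classical pattern $\tau$. For $\tau\in S_3$ its size is the Catalan number $C_n$. We put $C=C(t)=\sum_{n\ge0}C_nt^n$, so that $C=1+tC^2=1/(1-tC)$.

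Let $\N=\{0,1,2,\dots\}$ and $\N_\es=\N\cup\{\es\}$. Seen from a fixed entry of a permutation, every other entry lies in one of four quadrants: I (later and larger), II (earlier and larger), III (earlier and smaller) or IV (later and smaller). For $a,b,c,d\in\N_\es$, the entry \emph{matches} the \emph{quadrant marked mesh pattern} $\MMP(a,b,c,d)$ if these quadrants contain at least $a,b,c,d$ entries, respectively, except that a parameter $\es$ requires its quadrant to be empty. These patterns were introduced by Kitaev and Remmel \cite{KR}.

A \emph{pair} is $p=(\tau,\MMP(a,b,c,d))$ with $\tau\in S_3$. Its \emph{length} $\ell$ is one more than the sum of its integer parameters. Let $\operatorname{mmp}(\pi)$ be the number of matching entries of $\pi$, and set
\[
Q_p(t,q)=\sum_{n\ge0}t^n\sum_{\pi\in\Av_n(\tau)}q^{\operatorname{mmp}(\pi)},\qquad
F_p=Q_p(t,0),\qquad E_p=C-F_p,\qquad \Sigma_p=\frac{\partial Q_p}{\partial q}(t,1).
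\]
Thus $F_p$ counts the permutations avoiding both patterns, $E_p$ counts the $\tau$-avoiders with a match, and $\Sigma_p$ counts all matches. Two pairs are \emph{Wilf-equivalent}, written $p\sim p'$, if $F_p=F_{p'}$. They are \emph{equidistributed}, written $p\approx p'$, if $Q_p=Q_{p'}$. We abbreviate
\[
\pr{a,b,c,d}=(132,\MMP(a,b,c,d)),\qquad [a,b,c,d]=(123,\MMP(a,b,c,d)).
\]

Recurrences for the series $Q_p$ were developed by Kitaev, Remmel and Tiefenbruck \cite{KRT1,KRT2,KRT3} for $\tau=132$ and by Qiu and Remmel \cite{QR} for $\tau=123$. The closest earlier classification is due to Cao, Kitaev and Wu \cite{CKW}. They consider the flat partially ordered pattern (POP) $P_{\ell,x}$, whose avoiders are those of $\MMP(\ell-x,x-1,0,0)$, and prove that the $6\ell$ pairs $(\tau,P_{\ell,x})$ form $2\ell-1$ Wilf classes for $\ell\ge4$. To separate the classes they solve a Diophantine equation, by computer for $\ell\le3273$ and with theorems on primes for larger $\ell$. A related but different family, the mesh patterns of length two on $132$-avoiders, has been classified up to Wilf equivalence by Tannock and Ulfarsson \cite{TU} and up to equidistribution by Galehenbek et al.\ \cite{GGKLLZ}.

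Our main result removes all restrictions on the four parameters and also covers distributions.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|}
\hline
 & \textbf{Relation} & \textbf{Ref.}\\ \hline
S1 & $\MMP(a,b,c,d)$ paired with $231$, $312$, $213$, $321$ is equidistributed & Prop.~\ref{easy}\\
 & with $\pr{b,a,d,c}$, $\pr{d,c,b,a}$, $\pr{c,d,a,b}$, $[b,a,d,c]$, respectively & \\
S2 & $\pr{a,b,c,d}\approx\pr{a,d,c,b}$,\quad $[a,b,c,d]\approx[a,d,c,b]\approx[c,b,a,d]$ & \\
S3 & $[a,b,\es,d]\approx\pr{a,b,\es,d}$,\quad $[k+1,b,0,d]\approx[k+1,b,\es,d]$, & \\
 & $[0,0,0,0]\approx\pr{0,0,0,0}$ & \\
S4 & all the \emph{null} pairs $[k+1,b,m+1,d]$ are equidistributed & \\ \hline
D1 & $\pr{0,k+1,c,0}\approx\pr{1,k,c,0}$ & Thm.~\ref{bij}\\ \hline
D2 & $\pr{k,0,1,0}\approx\pr{k+1,0,\es,0}$ & Prop.~\ref{nara}\\ \hline
D3 & $\pr{k,\es,1,0}\approx\pr{k+1,\es,0,0}$ & Prop.~\ref{rest}\\
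D4 & $\pr{\es,k,0,i}\approx\pr{i,\es,k,0}$ & \\
D5 & $\pr{\es,\es,c,d}\approx\pr{\es,\es,d,c}$ & \\
D6 & $\pr{\es,\es,i,j}\approx\pr{i+j,\es,\es,0}$ & \\ \hline
W1 & $\pr{k,b,\es,m}\sim\pr{k,b,0,m}$ & Prop.~\ref{easy}\\
W2 & $\pr{\es,0,k,0}\sim\pr{0,0,k,0}$,\quad $\pr{\es,\es,k,\es}\sim\pr{0,\es,k,\es}$ & \\
W3 & $\pr{0,\es,0,k}\sim\pr{0,0,0,k}$,\quad $[0,\es,0,k]\sim[0,0,0,k]$ & \\ \hline
W4 & $\pr{\es,\es,k,m}\sim\pr{\es,k,0,m}$ & Prop.~\ref{rest}\\
W5 & $\pr{0,\es,k,1}\sim\pr{\es,k,1,0}$ & \\ \hline
\end{tabular}
\caption{Generating relations. Here $a,b,c,d\in\N_\es$, $k,m\in\N$ and $i,j\in\{0,1\}$.}
\label{rel}
\end{table}

\begin{thm}\label{main}
Let $p$ and $p'$ be two pairs with parameters in $\N_\es$.
\begin{enumerate}
\item[(i)] $p\sim p'$ if and only if $p$ and $p'$ are connected by a chain of relations from Table~\ref{rel}.
\item[(ii)] $p\approx p'$ if and only if they are connected by a chain of relations of types S and D. This happens if and only if $p\sim p'$ and $\Sigma_p=\Sigma_{p'}$.
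\end{enumerate}
\end{thm}

\begin{cor}\label{count}
For $\ell\ge3$, the $6\binom{\ell+2}3$ pairs of length $\ell$ with parameters in $\N$ form exactly
\[
w_\ell=\left\lfloor\frac{(\ell+1)(\ell+3)(2\ell+1)}{24}\right\rfloor-\left\lfloor\frac\ell2\right\rfloor+1
\]
Wilf classes and exactly $w_\ell+\lfloor\ell^2/4\rfloor$ equidistribution classes.
\end{cor}

The main content of Theorem~\ref{main} is that the list is complete; several of the relations themselves are known. Those of type S, and W1 for positive integer $k$ and integer $b$, are essentially in \cite{KRT1,QR}. The case $c=\es$ of D1 was conjectured in \cite{QR} and proved with generating functions in \cite{CKW}, which also contains the Wilf equivalence given by $c=0$. The consequence $\pr{k,0,1,0}\sim\pr{k+1,0,0,0}$ of D2 and W1 appears in \cite{KRT2}. The case $k=0$ of D2 and the case $k=i=0$ of D4 amount to results of Deutsch \cite{De} on high peaks and on returns of Dyck paths.

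Section~\ref{S2} proves the relations in Table~\ref{rel}. Section~\ref{S3} shows that there are no other Wilf equivalences. Section~\ref{S4} treats distributions, counts the classes and recovers the classification for flat POPs. No step relies on a computer.

\section{Proofs of the equivalences}\label{S2}

We write Dyck paths as words in the up step $\up$ and the down step $\dn$, and count them by the number of up steps (the semilength). An \emph{arc} is an up step together with its matching down step. Given an arc, every other arc encloses it, lies to its left, lies inside it, or lies to its right. The number of enclosing arcs is the height at which the arc starts. The number of arcs to its left is the number of down steps before it, and the number to its right is the number of up steps after it.

The following encoding is a standard one; compare \cite{Kr}.

\begin{lem}\label{dict}
There is a bijection $\Lambda$ from $\Av_n(132)$ to the Dyck paths of semilength $n$ under which entries correspond to arcs, and quadrants I, II, III, IV of an entry correspond to the arcs enclosing, to the left of, inside, and to the right of its arc.
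\end{lem}

\begin{proof}
A nonempty $132$-avoider is $\pi=A\,n\,B$, where $A$ and $B$ avoid $132$ and $A$ lies above $B$. Put $\Lambda(\pi)=\up\Lambda(A)\dn\Lambda(B)$, and let $n$ correspond to the displayed arc. The entry $n$ has $A$ in quadrant III and $B$ in quadrant IV. An entry of $A$ has $n$ in quadrant I and $B$ in quadrant IV. An entry of $B$ has $A$ and $n$ in quadrant II. The claim follows by induction.
\end{proof}

From now on we identify $132$-avoiders with Dyck paths.

\begin{prop}\label{easy}
The relations S1--S4 and W1--W3 hold.
\end{prop}

\begin{proof}
Reverse, complement and inverse change the quadrant counts $(a,b,c,d)$ into $(b,a,d,c)$, $(d,c,b,a)$ and $(a,d,c,b)$. This gives S1 and S2. No entry of a $123$-avoider has both quadrants I and III nonempty, which gives S4 and the second relation of S3. In the third relation of S3 every entry matches.

The Simion--Schmidt bijection $\Av_n(123)\to\Av_n(132)$ preserves the positions and values of the left-to-right minima \cite{SS}, \cite[Lemma~6]{CK}. These are the entries with empty quadrant III, and such an entry with position $i$ and value $v$ has quadrant counts $(n+1-i-v,\,i-1,\,0,\,v-1)$. This gives the first relation of S3.

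In W1--W3 the two sides have the same avoiders. Every match of the left side is a match of the right side. Conversely, a match of the right side produces a match of the left side as follows. For W1, pass to the first arc of the form $\up\dn$ weakly inside the matching arc. For W2, pass to the outermost arc weakly enclosing it. For W3, pass to the largest entry weakly to the left of the matching entry.
\end{proof}

A single bijection proves D1 for all values of $c$ at once.

\begin{thm}\label{bij}
For $k\in\N$ and $c\in\N_\es$, we have $\pr{1,k,c,0}\approx\pr{0,k+1,c,0}$.
\end{thm}

\begin{proof}
A path of semilength less than $k$ has no match of either pattern. In any other path let $X$ be the shortest prefix with $k$ down steps, and let $h$ be its final height. The path is uniquely of the form on the left below, with Dyck paths $W_i$ and $Z_i$ and with $j\ge0$. We map it to the path on the right:
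\[
X\;W_h\dn\cdots W_1\dn\;\up Z_1\dn\cdots\up Z_j\dn
\quad\longmapsto\quad
X\;\up^j\;\dn W_h\cdots\dn W_1\;\dn Z_1\cdots\dn Z_j .
\]
Every path of semilength at least $k$ is also uniquely of the form on the right, since $j$ is the length of the run of up steps after $X$. So the map is a bijection, and it preserves the semilength.

On the left, the arcs with at least one enclosing arc and at least $k$ arcs to their left are exactly the arcs of the blocks $W_i$ and $Z_i$. On the right, the arcs of these blocks are exactly those with at least $k+1$ arcs to their left. The interior of each such arc is unchanged.
\end{proof}

\begin{prop}\label{nara}
The relation D2 holds.
\end{prop}

\begin{proof}
Cutting a path at its returns to height $0$ gives, as in \cite{KRT1,KRT2},
\begin{equation}\label{cf}
Q_{\pr{k+1,0,c,0}}=\frac1{1-tQ_{\pr{k,0,c,0}}}\qquad(k\in\N,\ c\in\N_\es).
\end{equation}
So it suffices to treat $k=0$. Let $A=Q_{\pr{0,0,\es,0}}$ and $B=Q_{\pr{1,0,\es,0}}=1/(1-tA)$. The first-return decomposition gives $A=1+t(A-1+q)A$, which rearranges to $A=1+q(B-1)$. Hence $B=1+tAB=1+t(1+q(B-1))B$. This is the first-return equation of $Q_{\pr{0,0,1,0}}$, and it has a unique power series solution.
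\end{proof}

Call $\pr{a,b,c,d}$ \emph{anchored} if at least one of $a,b,d$ is $\es$, and \emph{unanchored} otherwise. For a series $G$, let $G_{\ge m}$ be the sum of its terms of degree at least $m$. For $m,a,d\in\N$ put
\[
\Gamma_m=C_{\ge m},\qquad L_m=C-\Gamma_m,\qquad \Gamma_\es=1,\qquad
M_{a,d}=\sum_{i\ge a}t^{i+1}(C^{i+1})_{\ge d}.
\]
Summing geometric series gives
\begin{equation}\label{small}
\Gamma_0=C,\quad\Gamma_1=tC^2,\quad M_{a,0}=(tC)^{a+1}C,\quad
M_{a,1}=\frac{t^{a+1}\bigl((1-t)C^{a+2}-1\bigr)}{1-t},\quad M_{0,1}=\frac{t^2C^3}{1-t}.
\end{equation}
Up to S2, every anchored pair occurs in Table~\ref{anch}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Pair} & $\Sigma$ & $Y$ & $E$\\ \hline
$\pr{\es,b,c,d}$ & $t\Gamma_b\Gamma_c\Gamma_d$ & $tC\Gamma_c$ & $t\Gamma_b\Gamma_c\Gamma_d/(C(1-tL_c))$\\
$\pr{\es,b,\es,d}$ & $t\Gamma_b\Gamma_d$ & $tC$ & $t\Gamma_b\Gamma_d/(1+tC)$\\ \hline
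$\pr{a,\es,c,d}$ & $M_{a,d}\Gamma_c$ & $tC^2$ & $M_{a,d}\Gamma_c/C$\\
$\pr{a,\es,\es,d}$ & $M_{a,d}$ & $0$ & $M_{a,d}$\\ \hline
$\pr{a,\es,c,\es}$ & $t^{a+1}\Gamma_c/(1-t)$ & $t/(1-t)$ & $t^{a+1}\Gamma_c$\\
$\pr{a,\es,\es,\es}$ & $t^{a+1}/(1-t)$ & $0$ & $t^{a+1}/(1-t)$\\ \hline
$\pr{\es,\es,e,f}$ & $t\Gamma_e\Gamma_f$ & $0$ & $t\Gamma_e\Gamma_f$\\ \hline
\end{tabular}
\caption{The anchored pairs. Here $a,b,c,d\in\N$ and $e,f\in\N_\es$.}
\label{anch}
\end{table}

\begin{lem}\label{anchored}
For each pair in Table~\ref{anch},
\[
Q=C+\frac{(q-1)\Sigma}{1-(q-1)Y},\qquad E=\frac\Sigma{1+Y}.
\]
\end{lem}

\begin{proof}
The coefficient of $u^j$ in $Q(t,1+u)$ counts paths with $j$ marked matching arcs. We show that it equals $\Sigma Y^{j-1}$ for $j\ge1$.

In rows 1 and 2 the marked arcs start at height $0$. The part of the path before the first of them contributes $\Gamma_b$, the part after the last $\Gamma_d$, and each part between two of them $C$. Each marked arc contributes $t\Gamma_c$ in row 1 and $t$ in row 2.

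In rows 3 and 4 the marked arcs start in the initial run of up steps, so they are nested. The conditions given by $a$ and $d$ need only be imposed on the outermost one, and the condition on quadrant III only on the innermost one. If the outermost one starts at height $i$, the path is $\up^{i+1}Z\,\dn W_i\cdots\dn W_0$, and everything outside $Z$ contributes $M_{a,d}$. In row 3 each further marked arc contributes $M_{0,0}=tC^2$, and the interior of the last one contributes $\Gamma_c$. In row 4 the block $Z$ is empty.

Rows 5 and 6 are obtained in the same way with all $W_i$ empty. In row 7 only the first arc of $\up Z\dn W$ can match. The last column follows from $1+tC^2=C$ and $1+tC\Gamma_c=C(1-tL_c)$.
\end{proof}

\begin{prop}\label{rest}
The relations D3--D6, W4 and W5 hold.
\end{prop}

\begin{proof}
Use Table~\ref{anch} and \eqref{small}. The two sides of D3 have $Y=tC^2$ and $\Sigma=(tC)^{k+2}C^2$. Those of D4 have $Y=tC^2$ and $\Sigma=(tC)^{i+1}C\Gamma_k$. In D5 and D6 we have $Y=0$, with $\Sigma=t\Gamma_c\Gamma_d$ and $\Sigma=(tC)^{i+j+1}C$, respectively. The two sides of W4 have $E=t\Gamma_k\Gamma_m$, and those of W5 have $E=t^2C^2\Gamma_k/(1-t)$.
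\end{proof}

\section{Non-Wilf-equivalence of the remaining pairs}\label{S3}

We begin with $\pr{a,b,c,d}$ for $a,b,c,d\in\N$, which is the main case. By S2 we assume $b\ge d$, and we put $s=b+d$, so that $\ell=a+c+s+1$.

A path with a marked arc starting at height $i$ has the form $W_0\up\cdots W_i\up\,Z\,\dn W_i'\cdots\dn W_0'$. Hence
\begin{equation}\label{total}
\Sigma_{\pr{a,b,c,d}}=\Gamma_c\sum_{i\ge a}t^{i+1}(C^{i+1})_{\ge b}(C^{i+1})_{\ge d},
\end{equation}
and this also holds for $c=\es$. In a path of semilength $\ell$, a matching arc must start with step number $a+2b+1$, so there is at most one. Therefore
\begin{equation}\label{kappa}
E=\kappa t^\ell+O(t^{\ell+1}),\qquad \kappa=C_c\cdot[t^b]C^{a+1}\cdot[t^d]C^{a+1}>0.
\end{equation}
In particular $F$ determines $\ell$ and $\kappa$.

The denominators of $F$ will be built from the polynomials
\[
R_{-2}=L_c,\qquad R_{-1}=1,\qquad R_j=R_{j-1}-tR_{j-2}\quad(j\ge0).
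\]
Write $V_j$ for $R_j$ when $c=0$. For $c=1$ we have $R_j=V_{j+1}$. The $V_j$ are the rescaled Chebyshev polynomials familiar from the study of $132$-avoiders \cite{CW,Kr}. For $j\ge-1$, the zeros of $V_j$ are the numbers $1/(4\cos^2\frac{i\pi}{j+2})$ with $1\le i<(j+2)/2$. Induction on $h$ gives
\begin{equation}\label{add}
R_a=V_{h-1}R_{a-h}-tV_{h-2}R_{a-h-1}\qquad(0\le h\le a).
\end{equation}

\begin{lem}\label{roots}
Let $j\ge0$.
\begin{enumerate}
\item[(a)] $R_{j-1}$ and $R_j$ are coprime. At each positive zero of $R_j$ we have $R_{j-1}R_j'<0$, so these zeros are simple.
\item[(b)] If $c\ge2$, then $\deg R_j=c+\lfloor j/2\rfloor$, and $R_j$ has a complex zero outside $(0,\infty)$.
\item[(c)] If $c\ge2$, then $R_1$ has exactly one positive zero $\rho_c$. It is less than $1/2$ and strictly decreasing in $c$. No zero of $R_1$ is a zero of any $V_i$ with $i\ge-1$.
\end{enumerate}
\end{lem}

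\begin{proof}
(a) Since $R_j(0)=1$, a common zero is nonzero, and the recurrence would make it a zero of $R_{-1}=1$. Put $\Omega_j=R_{j-1}R_j+2t(R_{j-1}'R_j-R_{j-1}R_j')$. The recurrence gives $\Omega_j=R_{j-1}^2+t\Omega_{j-1}$, and $\Omega_0=1+tL_c+2t^2L_c'$. Hence $\Omega_j>0$ for $t>0$, which proves the sign condition.

(b) By induction, $R_j$ has the stated degree and its leading coefficient has sign $(-1)^{1+\lfloor j/2\rfloor}$. Let $z_j$ be its number of positive zeros. They are simple and $R_j(0)=1$, so $z_j\equiv1+\lfloor j/2\rfloor\pmod 2$. By (a), $R_{j-1}$ changes sign between consecutive positive zeros of $R_j$, so $z_j\le z_{j-1}+1$. Starting from $z_0=1$, these two facts give $z_j\le1+\lfloor j/2\rfloor<\deg R_j$.

(c) The claims about $\rho_c$ follow from $R_1=1-2t-C_1t^2-\dots-C_{c-1}t^c$. A common zero of $R_1$ and $V_i$ is positive, so it equals $\rho_c$. Its algebraic conjugates are common zeros too, so $\rho_c$ is rational. But $1/\rho_c$ has the form $4\cos^2\theta$ with $\theta\in\pi\mathbb Q$, so it is an algebraic integer, and it lies in $(2,4)$. Hence $\rho_c=1/3$. This is impossible, because $R_1(1/3)$ decreases with $c$ and equals $7/243$ for $c=5$ and $-7/243$ for $c=6$.
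\end{proof}

Let $f_b(h)$ count the prefixes of Dyck paths that end at height $h$ with their $b$th down step, where $f_0(h)=\delta_{h,0}$. Then $f_b(h)=\sum_{i=0}^{h+1}f_{b-1}(i)$. So for $b\ge1$, $f_b$ is a polynomial in $h$ of degree $b-1$ with leading coefficient $1/(b-1)!$. With $\Delta$ the forward difference, define
\begin{equation}\label{phi}
\phi_0(m)=\delta_{m,0},\qquad \phi_b(m)=\sum_{j=0}^{b-1}\Delta^jf_b(m)\,\frac{t^jR_0}{R_1^{j+1}}\quad(b\ge1).
\end{equation}
The last term of this sum is $t^{b-1}R_0/R_1^b$. Put $\tilde f_b(h)=f_b(h)$ for $h<a$, and $\tilde f_b(a)=\phi_b(a)$.

\begin{thm}\label{formula}
We have $F_{\pr{a,b,c,d}}=J+t^s(H+T)$, where
\[
H=\frac1{R_a}\sum_{h,h'=0}^a\tilde f_b(h)\tilde f_d(h')\,t^{\max(h,h')}\,V_{\min(h,h')-1}\,R_{a-1-\max(h,h')},\qquad
T=\frac1{R_0}\sum_{m>a}t^m\phi_b(m)\phi_d(m).
\]
If $d=0$, then $J=L_b$ and $T=0$. If $d\ge1$, then $J$ is a rational function whose only pole is $t=1$, and $(1-t)^{s-1}J\to\binom{s-2}{b-1}$ as $t\to1$. In particular, $F=R_{a-1}/R_a$ when $s=0$.
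\end{thm}

\begin{proof}
Cutting at the returns gives $F_{\pr{0,0,c,0}}=1/R_0$, and then $F_{\pr{j,0,c,0}}=R_{j-1}/R_j$ by \eqref{cf}. Put $g_j=R_{a-j-1}/R_{a-j}$ for $j\le a$, and $g_j=1/R_0$ for $j\ge a$. Then $g_j$ counts the Dyck paths which, when placed at height $j$, have no arc with at least $a$ enclosing arcs and at least $c$ arcs inside.

Call a path \emph{split} if it can be written as $XX'X''$, where $X$ is its shortest prefix with $b$ down steps and $X''$ is its shortest suffix with $d$ up steps. An arc has at least $b$ arcs to its left and at least $d$ to its right exactly when the path is split and both steps of the arc lie in $X'$. So the paths that are not split have no match. Let $J$ count them.

If $d=0$, then $J=L_b$. Let $d\ge1$ and $n\ge s$. A path of semilength $n$ is not split exactly when its $d$th up step from the end is preceded by $j<b$ down steps. Cutting before that step gives
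\[
[t^n]J=\sum_{j=0}^{b-1}f_{j+1}(n-d-j-1)\,f_d(n-d-j).
\]
This is a polynomial in $n$ of degree $s-2$ with leading coefficient $1/((b-1)!\,(d-1)!)$, which proves the claims about $J$.

In a split path, let $X'$ run from height $h$ to height $h'$, with minimum height $m$. It is uniquely of the form $W_h\dn\cdots\dn W_m\up W'_{m+1}\cdots\up W'_{h'}$, where the blocks are Dyck paths placed at the indicated heights. The arcs with both steps in $X'$ are the arcs of these blocks. There are $(b+h)+(h'-m)+d$ up steps outside the blocks, so
\[
F=J+t^s\sum_{m\ge0}\ \sum_{h,h'\ge m}f_b(h)f_d(h')\,t^{h+h'-m}\,g_m\prod_{j=m+1}^hg_j\prod_{j=m+1}^{h'}g_j .
\]
Since $1-t/R_0=R_1/R_0$, Newton's expansion $f_b(m+i)=\sum_j\binom ij\Delta^jf_b(m)$ gives
\[
\sum_{i\ge0}f_b(m+i)(t/R_0)^i=\phi_b(m)
\]
for $b\ge1$, and this identity is trivial for $b=0$. Hence the terms with $m>a$ sum to $T$. In the terms with $m\le a$ we may restrict to $h,h'\le a$ after replacing $f$ by $\tilde f$. For $h\le h'\le a$ the products telescope, and the coefficient of $\tilde f_b(h)\tilde f_d(h')$ is
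\[
t^{h+h'}R_{a-h-1}R_{a-h'-1}\sum_{m=0}^h\frac{t^{-m}}{R_{a-m}R_{a-m-1}}.
\]
By \eqref{add} and induction on $h$, the last sum equals $t^{-h}V_{h-1}/(R_aR_{a-h-1})$. The case $h\ge h'$ is symmetric, and we obtain $H$.
\end{proof}

Next, we locate the poles. Put $\gamma_a=\lim_{t\to1}(1-t)V_{a-1}/V_a$. By Lemma~\ref{roots}(a), this limit is finite and nonnegative. Call $(a,c)$ \emph{exceptional} if $c=1$ and $a\in\{3,6,9,\dots\}$.

\begin{lem}\label{poles}
The series $F=F_{\pr{a,b,c,d}}$ is rational and has the following properties. In (b)--(d) we assume $s\ge1$.
\begin{enumerate}
\item[(a)] Every pole is a zero of $(1-t)R_1R_a$. A positive pole that is not a zero of $(1-t)R_1$ is simple.
\item[(b)] Suppose that $c\ge2$, or that $c=1$ and $a\le1$. Then every zero of $R_1$ is a pole, and the positive one has order $s+\delta_{a,1}$.
\item[(c)] Let $c\ge1$ and $\sigma=L_c(1)$. The order of the pole at $1$ is at most $s-1$, or at most $\max(s-1,1)$ if $(a,c)$ is exceptional. For $s\ge2$,
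\[
\lim_{t\to1}(1-t)^{s-1}F=\binom{s-2}{b-1}\frac{\sigma^2-\sigma+1}{\sigma^2},
\]
unless $s=2$ and $(a,c)$ is exceptional.
\item[(d)] Let $c=0$. The order of the pole at $1$ is $s$ or $s+1$. The limit of $(1-t)^{s+1}F$ at $1$ equals $\binom sb-1+\gamma_a$ if $d\ge1$, and equals $\pm\gamma_a$ if $d=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d\ge1$, formula \eqref{phi} gives
\begin{equation}\label{tail}
T=\sum_{j<b}\sum_{k<d}\frac{t^{j+k}R_0}{R_1^{j+k+2}}\,T_{j,k},\qquad T_{j,k}=\sum_{m>a}t^m\,\Delta^jf_b(m)\,\Delta^kf_d(m).
\end{equation}
Each $T_{j,k}$ is rational with $1$ as its only pole, and
\begin{equation}\label{tjk}
\lim_{t\to1}(1-t)^{s-1-j-k}\,T_{j,k}=\binom{s-2-j-k}{b-1-j},\qquad T_{b-1,d-1}=\frac{t^{a+1}}{1-t}.
\end{equation}
Rationality and (a) now follow from Theorem~\ref{formula} and Lemma~\ref{roots}(a).

(b) Let $R_1(\zeta)=0$. Then $\zeta\ne0,1$ and $R_0(\zeta)=\zeta$. By \eqref{add} with $h=a$,
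\[
R_a(\zeta)=\zeta\bigl(V_{a-1}(\zeta)-V_{a-2}(\zeta)\bigr),
\]
which equals $-\zeta^2V_{a-3}(\zeta)$ for $a\ge1$. By Lemma~\ref{roots}(c) and the hypothesis, $R_a(\zeta)=0$ only when $a=1$.

If $d=0$, the only term of $R_aH$ containing $R_1^{-s}$ comes from $(h,h')=(a,0)$, and $R_1^sR_aF\to\zeta^{2s+a}$ as $t\to\zeta$. If $d\ge1$, the only terms containing $R_1^{-s}$ come from $(h,h')=(a,a)$ in $R_aH$ and from $(j,k)=(b-1,d-1)$ in $T$. Hence
\[
R_1^sR_aF\longrightarrow\zeta^{2s+a}\Bigl(V_{a-1}(\zeta)+\frac{R_a(\zeta)}{1-\zeta}\Bigr)=\zeta^{2s+a}\,\frac{V_a(\zeta)}{1-\zeta}.
\]
This is nonzero, by Lemma~\ref{roots}(c) if $c\ge2$, and because $\zeta=1/2$ and $a\le1$ if $c=1$. Since the positive zero of $R_1$ is simple, (b) follows.

(c) At $t=1$ we have $R_0=1-\sigma$, $R_1=-\sigma$, $R_2=-1$ and $R_{j+3}=-R_j$. So $R_1(1)\ne0$, and $R_a(1)=0$ only if $c=1$ and $3\mid a$. For $a=0$, the function $H=\phi_b(0)\phi_d(0)/R_0$ is regular at $1$ by \eqref{phi}. Thus $H$ is regular at $1$ unless $(a,c)$ is exceptional, in which case it has at most a simple pole. This settles $d=0$, where the binomial coefficient vanishes. For $d\ge1$, \eqref{tail} and \eqref{tjk} show that $T$ has a pole of order at most $s-1$, with $(1-t)^{s-1}T\to\binom{s-2}{b-1}(1-\sigma)/\sigma^2$. Adding the contribution of $J$ gives the formula.

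(d) Here $R_0=1$ and $R_1=1-t$. If $d=0$, then $(1-t)^sV_aF\to1$. The claims follow because $V_a$ has at most a simple zero at $1$, and $V_{a-1}(1)=\pm1$ when it has one. If $d\ge1$, then $(1-t)^sV_aH\to V_{a-1}(1)$, so $(1-t)^{s+1}H\to\gamma_a$. Also,
\[
(1-t)^{s+1}T\longrightarrow\sum_{j<b}\sum_{k<d}\binom{s-2-j-k}{b-1-j}=\binom sb-1>0,
\]
while $J$ has a pole of order only $s-1$.
\end{proof}

Call $(a,b,c,d)\in\N^4$ \emph{reduced} if $b\ge d$ and it has neither of the forms $(0,k+1,c,0)$ and $(k,0,1,0)$ with $k\in\N$. By S2, D1, D2 and W1, every unanchored pair is connected to a reduced quadruple. Note that a reduced quadruple with $a=0$ and $s\ge1$ has $d\ge1$, and hence $s\ge2$.

\begin{thm}\label{reduced}
Distinct reduced quadruples give pairs that are not Wilf-equivalent.
\end{thm}

\begin{proof}
Suppose that the reduced quadruples $(a,b,c,d)$ and $(a',b',c',d')$ have the same series $F$. Then $\ell=\ell'$ and $\kappa=\kappa'$. We may assume that neither is $(0,0,0,0)$, the only one of length $1$.

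If $c\le1$, all poles of $F$ are positive by Lemma~\ref{poles}(a). If $c\ge2$, there is a pole outside $(0,\infty)$: use Lemma~\ref{roots}(a),(b) when $s=0$, and Lemmas~\ref{roots}(b) and~\ref{poles}(b) when $s\ge1$. So there are two cases. In each of them we first prove that
\begin{equation}\label{goal}
c=c'\qquad\text{and}\qquad\max(a,1)=\max(a',1).
\end{equation}

\case{Case 1:} $c,c'\ge2$.

Suppose that $F$ has a multiple pole in $(0,1)$. Then $s,s'\ge1$, and this pole is $\rho_c=\rho_{c'}$, of order $s+\delta_{a,1}=s'+\delta_{a',1}$. So $c=c'$, and $\ell=\ell'$ gives $a-\delta_{a,1}=a'-\delta_{a',1}$. This proves \eqref{goal}.

Otherwise, by Lemma~\ref{poles}(b), each of the two quadruples has $s=0$, or has $s=1$ and $a\ge2$. If $s=0$, then $F=R_{a-1}/R_a$ is bounded at infinity. If $s=1$ and $a\ge2$, then
\[
F=1+\frac t{R_a}\Bigl(\sum_{h=0}^{a-1}t^hR_{a-1-h}+\frac{t^aR_0}{R_1}\Bigr).
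\]
By Lemma~\ref{roots}(b), the term $h=a-1$ has degree $c+a-1$, and all other terms in the bracket have smaller degree. So $F$ has degree $\lceil a/2\rceil\ge1$. It follows that $s=s'$, and hence $a+c=a'+c'$. Now $\kappa=C_c$ if $s=0$, and $\kappa=(a+1)C_c$ if $s=1$. For fixed $a+c$, both expressions increase strictly with $c\ge2$, because $C_{c+1}/C_c>2$. This proves \eqref{goal}.

\case{Case 2:} $c,c'\le1$.

Let $k=\max(a,1)+c$, and let $r_k=1/(4\cos^2\frac\pi{k+2})$ be the least zero of $V_k$. By Lemma~\ref{poles}(a), the radius of convergence of $F$ is at least $r_k$. If $a\ge1$, then $F$ dominates $F_{\pr{a,0,c,0}}=V_{k-1}/V_k$ coefficientwise. If $a=0$, then $b\ge1$, and $F$ dominates $F_{\pr{0,1,c,0}}=F_{\pr{1,0,c,0}}=V_{k-1}/V_k$. So the radius equals $r_k$, and $k=k'$.

It remains to exclude $c=0$, $c'=1$. In that case $a=k\ge2$ and $s'\ge1$. If $k=2$, then $a'\le1$, and Lemma~\ref{poles}(b) gives a pole at $1/2$ of order $s'+\delta_{a',1}\ge2$. This contradicts Lemma~\ref{poles}(a) for the first quadruple. If $k\ge3$, then $a'=a-1$ and $s=s'$. Comparing the poles at $1$ by Lemma~\ref{poles}(c),(d) gives $s\le\max(s-1,1)$, so $s=1$. But then $\kappa=a+1$ and $\kappa'=a$. This proves \eqref{goal}.

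\smallskip
Next, we show that $a=a'$. Otherwise we may assume $a=0$ and $a'=1$. Then $s=s'+1$, so $d\ge1$ and $s'\ge1$. If $c=0$, the order of the pole at $1$ is $s+1$ for the first quadruple and at most $s$ for the second. If $c\ge1$, it is $s-1$ for the first and at most $s-2$ for the second. Both are contradictions, so $a=a'$ and $s=s'$.

Finally, we show that $b=b'$, which is clear for $s\le1$. For fixed $a$, $c$ and $s\ge2$, the limits in Lemma~\ref{poles}(c),(d) decrease strictly as $b$ runs through the integers of $[s/2,s]$. This settles everything except $s=2$ with $(a,c)$ exceptional. There $\kappa=(a+1)^2$ for $b=1$ and $\kappa=(a+1)(a+4)/2$ for $b=2$. These agree only for $a=2$, which is not exceptional.
\end{proof}

We now turn to the other pairs. We shall use the following consequence of the fact that $C_{m+1}/C_m$ is strictly increasing:
\begin{equation}\label{convex}
\text{for $b,d\in\N$, the monomial $C_bC_dt^{b+d}$, and hence $\Gamma_b\Gamma_d$, determines $\{b,d\}$.}
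\end{equation}
By the relations of type S, every pair is connected to a null pair, a pair $[0,b,0,d]$, or a pair with $\tau=132$. Applying S2, D1--D3, D5 and W1--W4, we then reach one of the following families, in which $a,b,c,d\in\N$.
\begin{enumerate}
\item $\pr{a,b,c,d}$ with $(a,b,c,d)$ reduced.
\item $[0,b,0,d]$ with $b\ge\max(d,1)$.
\item The null pairs, $\pr{\es,\es,\es,\es}$, $\pr{a,\es,\es,\es}$ and $[0,\es,0,\es]$.
\item $\pr{a,\es,c,\es}$.
\item $\pr{\es,b,\es,d}$ with $b\ge d$.
\item $\pr{\es,b,c,d}$ with $b\ge\max(d,1)$.
\item $\pr{a,\es,c,d}$ with $(a,c)\ne(0,0)$ and $(c,d)\ne(0,0)$.
\end{enumerate}

\begin{thm}\label{families}
Apart from the equivalence of the null pairs, the only Wilf equivalences between distinct members of Families 1--7 are instances of D4 and W5 between Families 6 and 7.
\end{thm}

\begin{proof}
In Family 2, a decreasing subsequence of length $b+d+1$ contains a match, so $F$ is a polynomial by the Erd\H os--Szekeres theorem. A permutation of length $\ell$ with a match is a skew sum $\alpha\ominus1\ominus\beta$ with $|\alpha|=b$ and $|\beta|=d$. So the lowest term of $E$ is $C_bC_dt^\ell$.

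In Family 3, the series $E$ are $0$, $t$, $t^{a+1}/(1-t)$ and $(t+t^3)/(1-t)$. For the last one, a match in a $123$-avoider is an initial $1$ or a final $n$, and the other entries decrease.

Thus in all seven families $E=\xi+\eta C$ with unique $\xi,\eta\in\mathbb Q(t)$, and for every pair that is not null $E$ has order $\ell$ at $t=0$. We compute $\eta$. Put $\lambda=1-t(L_b+L_d)$ and $\mu=tL_bL_d-1$. From $tC^2=C-1$ we get
\[
t\Gamma_b\Gamma_d=\lambda C+\mu,\qquad\frac{\Gamma_c}C=1-L_c+tL_cC,\qquad\frac1{1+tC}=\frac{2-tC}{2+t},\qquad(tC)^{a+1}\Gamma_c=R_aC-R_{a-1}.
\]
The last identity holds for $a=-1$ and $a=0$, and both sides satisfy the recurrence of $R_a$. Moreover,
\[
M_{a,d}=(tC)^{a+1}C-N_{a,d},\qquad N_{a,d}=\sum_{j<d}t^j\sum_{i\ge a}t^{i+1}\,[t^j]C^{i+1}.
\]
Here $[t^j]C^{i+1}$ is a polynomial in $i$ of degree $j$ with leading coefficient $1/j!$. So for $d\ge1$, the function $N_{a,d}$ is rational, its only pole is $1$, and $(1-t)^dN_{a,d}\to1$ there. Table~\ref{anch} now gives:
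\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c|c|c}
\text{Family}&1,2&3&4&5&6&7\\ \hline
\eta&1&0&t^{a+1}&\dfrac{\lambda-t\mu}{2+t}&1-\dfrac{t(L_b+L_d-tL_bL_cL_d)}{R_0}&R_a-tL_cN_{a,d}
\end{array}
\]
In Family 5 we have $\eta(0)=1/2$, and in Families 6 and 7 we have $\eta(0)=1$. In Family 6, $\eta\ne1$ because $L_b(0)=1$. In Family 7, $\eta\ne1$ because $\eta$ has a pole at $1$ if $c,d\ge1$, and otherwise $\eta=R_a$ has positive degree. So $\eta$ separates the families, except for 1 from 2 and 6 from 7.

Theorem~\ref{reduced} handles Family 1, and its proof shows that there $F$ has a pole unless $F=1$. In Family 2, $F$ is a polynomial other than $1$. Within Families 2 and 5 we use \eqref{convex}. The series listed for Family 3 are distinct. In Family 4, $\eta$ determines $a$ and then $\ell$ determines $c$.

For Families 6 and 7, continue $C$ to the ray $t>1/4$ by a fixed choice of $\sqrt{1-4t}$. On this ray $C$ is not real and $|C|=t^{-1/2}$. In particular $C$ and all $\Gamma_m=C-L_m$ are nonzero. As $t\to\infty$, the modulus $|\Gamma_m|$ has exact order $t^{m-\epsilon(m)}$, where $\epsilon(0)=1/2$ and $\epsilon(m)=1$ for $m\ge1$.

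In Family 6, $E$ has no pole on the ray if $c=0$. If $c\ge1$, it has a single simple pole, at the positive zero of $1-tL_c$. This zero exceeds $1/4$, equals $1$ for $c=1$, and decreases strictly with $c$. So $E$ determines $c$, and then $b$ and $d$ by \eqref{convex}.

In Family 7, $E$ has a pole of order $d$ at $1$ and no other pole on the ray. If $d\ge1$, then $(1-t)^dE\to L_c(1)/C(1)-1$, which determines $c$. If $d=0$, then $c\ge1$ is determined by the lowest coefficient $C_c$ of $E$. In both cases $\ell$ then determines $a$.

Finally, suppose that $\pr{\es,b,c,d}$ in Family 6 is Wilf-equivalent to $\pr{a',\es,c',d'}$ in Family 7. The poles force $c=d'\in\{0,1\}$, and then the lengths give $b+d=a'+c'$.

\case{Case 1:} $c=d'=0$.

Here $t\Gamma_b\Gamma_d=(tC)^{a'+1}\Gamma_{c'}$ with $b,c'\ge1$. Comparing the growth at infinity gives $\epsilon(d)=(a'+1)/2$. One possibility is $a'=d=0$, and then $b=c'$. The other is $a'=1$, and then $\Gamma_b\Gamma_d=\Gamma_{c'}\Gamma_1$, so $(b,d)=(c',1)$. Both are instances of D4.

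\case{Case 2:} $c=d'=1$.

By \eqref{small}, we have $t^2C^2\Gamma_b\Gamma_d=t^{a'+1}\bigl((1-t)C^{a'+2}-1\bigr)\Gamma_{c'}$. If $a'\ge1$, the bracket tends to $-1$ at infinity, and comparing the growth gives the impossible equation $\epsilon(c')=1+\epsilon(d)$. If $a'=0$, the bracket equals $tC^3$, so $\Gamma_b\Gamma_d=\Gamma_{c'}\Gamma_0$ and $(b,d)=(c',0)$. This is W5.
\end{proof}

Together with Section~\ref{S2}, this proves Theorem~\ref{main}(i).

\section{Distributions of quadrant marked mesh patterns}\label{S4}

Equidistributed pairs have the same $F$ and the same $\Sigma$. In view of Section~\ref{S2}, the next theorem therefore completes the proof of Theorem~\ref{main}(ii).

\begin{thm}\label{dist}
If $F_p=F_{p'}$ and $\Sigma_p=\Sigma_{p'}$, then $p$ and $p'$ are connected by relations of types S and D.
\end{thm}

\begin{proof}
We first dispose of the pairs that the relations of type S do not connect to a pair with $\tau=132$. By Theorem~\ref{families}, the null pairs form a Wilf class, and $[0,\es,0,\es]$ is alone in its class up to symmetry. The Wilf class of a member of Family 2 contains, up to symmetry, either one pair or the two pairs $[0,0,0,k]$ and $[0,\es,0,k]$. These two have different $\Sigma$: every match of the second is a match of the first, and the converse fails in the decreasing permutation of length $k+2$.

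There remains $[0,\es,0,0]$, which has $F=1$ and $[t^3]\Sigma=8$. A pair with $F=1$ has length $1$. It cannot have $\es$ in two opposite quadrants, since it would then be avoided by $12$ or by $21$. Up to S2, the pairs with $\tau=132$ and $F=1$ are therefore among
\[
\pr{0,0,0,0},\quad\pr{0,0,\es,0},\quad\pr{\es,0,0,0},\quad\pr{0,\es,0,0},\quad\pr{\es,\es,0,0},\quad\pr{0,\es,\es,0}.
\]
Their values of $[t^3]\Sigma$ are $15,10,9,9,5,5$, none of which is $8$.

We may now assume that $\tau=132$ in both pairs. At $t=1/4$ we have $C=2$, so the terms of the sum in \eqref{total} tend to $1$ and $\Sigma$ diverges for every unanchored pair. All the series $\Sigma$ in Table~\ref{anch} converge at $1/4$. So there are two cases.

\case{Case 1:} both pairs are unanchored.

By S2, D1 and D2, an unanchored pair is connected to $\pr{a,b,c,d}$ with $(a,b,c,d)$ reduced, or to $\pr{a,b,\es,d}$ with $(a,b,0,d)$ reduced. By W1 and Theorem~\ref{reduced}, $p$ and $p'$ give the same reduced quadruple. By \eqref{total}, $\Sigma_{\pr{a,b,0,d}}=C\,\Sigma_{\pr{a,b,\es,d}}$, so they also lead to the same pair.

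\case{Case 2:} both pairs are anchored.

By Lemma~\ref{anchored}, the pairs have the same $Y=\Sigma/E-1$. The possible values $tC\Gamma_c$ (for $c\in\N_\es$), $t/(1-t)$ and $0$ are distinct. If $Y=tC\Gamma_c$ with $c\ne0$, then $\Sigma$ determines $\{b,d\}$ by \eqref{convex}. If $Y=t/(1-t)$, both pairs lie in Family 4 and hence coincide.

Let $Y=tC^2$. Up to S2 and D3, each pair lies in Family 6 with $c=0$, or lies in Family 7, or is one of $\pr{\es,0,0,0}$ and $\pr{0,\es,0,d}$. The pairs of the last kind have rational $F$, unlike the others. Their lengths leave only the coincidence $\pr{\es,0,0,0}\approx\pr{0,\es,0,0}$, which is an instance of D4. For the others, Theorem~\ref{families} leaves only D4, since W5 involves a member of Family 6 with $c=1$.

Let $Y=0$. The possible series $E$ are
\[
t,\qquad \frac{t^{a+1}}{1-t},\qquad t\Gamma_c,\qquad t\Gamma_c\Gamma_d,\qquad M_{a,d}\qquad(a,c,d\in\N).
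\]
The first two kinds have $\eta=0$, the third has $\eta=t$, and the last two have $\eta(0)=1$. Within each kind, $E$ determines the pair up to D5: use \eqref{convex} for $t\Gamma_c\Gamma_d$, the pole at $1$ for $M_{a,d}$, and the length. Finally, if $M_{a,d'}=t\Gamma_c\Gamma_d$, then $d'=0$ because the right side has no pole at $1$. The lowest terms then give $C_cC_d=1$ and $a=c+d$, which is D6.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
The number of quadruples in $\N^4$ with sum $\ell-1$ and $b\ge d$ is
\[
\sum_{s=0}^{\ell-1}\Bigl(\Bigl\lfloor\frac s2\Bigr\rfloor+1\Bigr)(\ell-s)=\left\lfloor\frac{(\ell+1)(\ell+3)(2\ell+1)}{24}\right\rfloor,
\]
and exactly $\ell$ of them are not reduced. For $a\ge1$ we have $[a,b,0,d]\approx\pr{a,b,\es,d}\sim\pr{a,b,0,d}$. So the only further Wilf classes are the $\lceil\ell/2\rceil$ classes of Family 2 and the class of null pairs. This gives $w_\ell$.

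By the proof of Theorem~\ref{dist}, one of these Wilf classes splits only if it belongs to a reduced quadruple $(a,b,0,d)$, and then into at most two parts, represented by $\pr{a,b,0,d}$ and $\pr{a,b,\es,d}$. If $a\ge1$, the second part contains $[a,b,0,d]$. If $a=0$, then $d\ge1$ and the second part contains no pair with parameters in $\N$. There are $\sum_{s=0}^{\ell-2}(\lfloor s/2\rfloor+1)=\lfloor\ell^2/4\rfloor$ reduced quadruples with $c=0$ and $a\ge1$.
\end{proof}

We finish by returning to flat POPs. By reversal it suffices to pair $\MMP(\ell-x,x-1,0,0)$ with $231$, $321$ and $213$, which gives
\[
\pr{x-1,\ell-x,0,0},\qquad[x-1,\ell-x,0,0],\qquad\pr{0,0,\ell-x,x-1}.
\]
Let $\ell\ge4$. For $x\ge2$, the first two pairs have the reduced form $(x-1,\ell-x,0,0)$, and the third has the reduced form $(1,x-2,\ell-x,0)$. For $x=1$, the first has the reduced form $(1,\ell-2,0,0)$, the second lies in Family 2, and the third is already reduced. These are the $2\ell-1$ Wilf classes of \cite{CKW}. The $\ell-1$ classes of reduced quadruples with $c=0$ each split in two, so the numbers of matches have exactly $3\ell-2$ distinct distributions.

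The separation for which \cite{CKW} uses a Diophantine equation can be read off from the poles. The series of $(213,P_{\ell,x})$ has a pole outside $(0,\infty)$ if $x\le\ell-2$, and a multiple pole at $1/2$ if $x=\ell-1$. The series of $(321,P_{\ell,y})$ never has either.

\end{document}
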